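\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\RP}{\mathsf{RP}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Krk}{Krk}
\DeclareMathOperator{\Col}{Col}

\begin{document}
\title{Classification strength of Polish groups: higher Knight models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E15, 54H11; Secondary 03C75, 03E35}
\keywords{Polish group, Borel reduction, Knight's model, square principle, stationary reflection}

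\begin{abstract}
Allison characterized the non-Archimedean Polish groups that do not involve $S_\infty$ by an ordinal rank, and proposed studying the resulting hierarchy. We show that classification strength grows without bound along it. There is a strictly increasing $\omega_1$-chain of such groups, and a non-Archimedean Polish group lies above the whole chain exactly when it involves $S_\infty$.

The groups come from higher analogues of Knight's model, whose Scott sentences characterize $\aleph_\alpha$ when square principles hold. We also prove that no construction can do this in ZFC alone. Under stationary reflection, if the Scott sentence of any countable structure has a model of size $\aleph_2$, then its automorphism group involves $S_\infty$.
\end{abstract}

\maketitle

\section{Introduction}

In invariant descriptive set theory, a classification problem is an analytic equivalence relation on a Polish space, and problems are compared by Borel reducibility $\le_B$. For an orbit equivalence relation, one can ask how much of the complexity is due to the acting group. Following Allison \cite{All}, a Polish group $G$ \textbf{classifies} $E$ if $E$ Borel reduces to the orbit equivalence relation of a Polish $G$-space. It is \textbf{stronger in classification strength} than $H$ if it classifies everything that $H$ does. By a theorem of Mackey and Hjorth, this holds whenever $G$ \textbf{involves} $H$, meaning that $H$ is a continuous homomorphic image of a closed subgroup of $G$; see \cite[Lemma 1.2]{All}.

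The non-Archimedean Polish groups, that is, the groups $\Aut(\mcM)$ with $\mcM$ a countable structure, fall into three regions.

At the bottom are the \emph{cli} groups, which have a compatible complete left-invariant metric. Gao \cite{Gao} showed that $\Aut(\mcM)$ is cli iff the Scott sentence of $\mcM$ has no uncountable model. Allison and Panagiotopoulos \cite{AP} found $\omega_1$ levels of classification strength in this region.

At the top are the groups involving $S_\infty$, all of which have the same strength. They were characterized by Hjorth \cite{Hj01}, by Laskowski and Ulrich \cite{LU}, and by Allison \cite{All}. Allison showed that $\Aut(\mcM)$ lies outside this region iff a certain rank $\Krk(\mcM)$ is countable.

Much less is known about the region in between. Its basic example comes from Knight's model \cite{Kn}, whose Scott sentence \emph{characterizes} $\aleph_1$: it has a model of that size and none larger. Young and Zapletal \cite{YZ} recently gave a simpler construction of a group of this kind. Hjorth \cite{Hj02} characterized every $\aleph_\alpha$, $\alpha<\omega_1$, by a Scott sentence, but his method produces groups that involve $S_\infty$; see \cite{BFKL} and \cite[Section 2.4]{All}.

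This leaves two problems. The first, proposed in \cite{All}, is to understand the hierarchy that $\Krk$ induces above the cli groups. The second, raised in \cite{Talk}, is to generalize Knight's construction directly to larger cardinals. Our first theorem addresses both.

\begin{theorem}\label{thm:hierarchy}
For $\alpha<\omega_1$ there are countable structures $\mcK_\alpha$, and Borel equivalence relations $F_\alpha$ induced by free continuous actions of $G_\alpha=\Aut(\mcK_\alpha)$, such that:
\begin{enumerate}
\item $G_\alpha$ does not involve $S_\infty$.
\item If $\beta<\alpha$, then $G_\alpha$ involves $G_\beta$ and $G_\beta$ does not classify $F_\alpha$.
\item If $\Krk(\mcM)<\alpha$, then $\Aut(\mcM)$ does not classify $F_\alpha$. Hence a non-Archimedean Polish group involves $S_\infty$ iff it classifies every $F_\alpha$.
\item The Scott sentence of $\mcK_\alpha$ has no model of size greater than $\aleph_\alpha$. It has one of size $\aleph_\alpha$ if $\square_{\aleph_\beta}$ holds for all $\beta<\alpha$.
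\end{enumerate}
\end{theorem}

Clauses (1)--(3) are theorems of ZFC. In particular, there is no strongest group among the non-Archimedean groups that do not involve $S_\infty$.

One might expect a better construction to remove the squares from (4). Our second theorem rules this out. Let $\RP$ say that for every stationary $\mathcal S\subseteq[\omega_2]^{\aleph_0}$ there is $\gamma<\omega_2$ of cofinality $\omega_1$ such that $\mathcal S\cap[\gamma]^{\aleph_0}$ is stationary. This follows from Martin's Maximum \cite{FMS}. A cardinal is \emph{$\xi$-Mahlo} if it is inaccessible and, for each $\eta<\xi$, the $\eta$-Mahlo cardinals below it form a stationary set. The terms in (2) and (3) below are defined in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:gap}
Assume $\RP$, or that the universe is an extension by $\Col(\omega_1,{<}\kappa)$ with $\kappa$ an $\omega_1$-Mahlo cardinal. For every countable structure $\mcM$, the following are equivalent:
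\begin{enumerate}
\item $\Aut(\mcM)$ involves $S_\infty$;
\item $\mcM$ has a virtual expansion of size at least $\aleph_2$;
\item $\Aut(\mcM)$ classifies some relation with more than $2^{\aleph_1}$ virtual classes.
\end{enumerate}
In particular, if the Scott sentence of $\mcM$ has a model of size $\aleph_2$, then $\Aut(\mcM)$ involves $S_\infty$.
\end{theorem}

In ZFC, the threshold in (2) that follows from \cite{LU} is $\beth_{\omega_1}$. Under Martin's Maximum $2^{\aleph_0}=2^{\aleph_1}$, so Allison's theorem that only groups involving $S_\infty$ classify $=^+$ becomes one instance of (3)$\Rightarrow$(1).

\begin{corollary}\label{cor:ind}
Relative to an $\omega_1$-Mahlo cardinal, it is independent of ZFC+GCH whether some countable structure whose automorphism group does not involve $S_\infty$ has a Scott sentence with a model of size $\aleph_2$. The statement that the Scott sentence of $\mcK_2$ has no such model is equiconsistent with a Mahlo cardinal.
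\end{corollary}

Our structures are sets acted on by monoids of piecewise linear maps, modelled on Thompson's groups. An algebraic approach to Knight's original model is also announced in \cite{Talk}. We separate the groups by counting virtual classes, as in \cite{LZ,URL}. The proof of Theorem \ref{thm:gap} is an oscillation argument in the spirit of Todorcevic \cite{Tod}, and it uses a game of Veli\v{c}kovi\'{c} \cite{Vel}. Milovich and Souldatos \cite{MS} found the same contrast between squares and the Levy collapse for particular incomplete sentences coding trees. Here the sentences are complete, their groups are controlled, and the negative result covers all countable structures at once.

\section{Preliminaries}\label{sec:prelim}

Languages are countable. We write $\mcM$ for a countably infinite structure, $M$ for its universe, and $G=\Aut(\mcM)$. The letters $B,C$ denote finite tuples from $M$, and $G_B$ is the pointwise stabilizer of $B$.

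\subsection{The disjointifying rank}

We recall the rank from \cite{All}. Put $\Krk(a,B)\le 0$ if $G_B$ fixes $a$. For $\xi>0$, put $\Krk(a,B)\le\xi$ if either there is $c$ with $\Krk(a,Bc')<\xi$ for all $c'\in G_Bc$, or every $a'\in G_Ba$ satisfies $\Krk(a,Ba')<\xi$ or $\Krk(a',Ba)<\xi$. Let $\Krk(\mcM)=\sup_a(\Krk(a,\emptyset)+1)$.

The rank is $G$-invariant and does not increase when $B$ is enlarged. It depends only on the orbits of tuples, so it is absolute. By invariance, if a $G_B$-orbit $O$ has rank $\xi$ over $B$, with $0<\xi<\infty$, then one of the following holds:
\begin{enumerate}[(a)]
\item there is $c$ such that $\Krk(x,Bc)<\xi$ for all $x\in O$;
\item for all $x,y\in O$, either $\Krk(x,By)<\xi$ or $\Krk(y,Bx)<\xi$.
\end{enumerate}

\begin{fact}[Allison, \cite{All}]\label{fact:rank}
$\Aut(\mcM)$ does not involve $S_\infty$ iff $\Krk(\mcM)<\omega_1$.
\end{fact}

\subsection{Virtual classes and virtual expansions}

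A \emph{pin} for an analytic equivalence relation $E$ is a poset $\mathbb P$ with a name $\dot x$ such that $\mathbb P\times\mathbb P$ forces the two copies of $\dot x$ to be $E$-related. Pins $(\mathbb P,\dot x)$ and $(\mathbb Q,\dot y)$ are equivalent if $\mathbb P\times\mathbb Q$ forces $\dot x\mathrel E\dot y$. The equivalence classes are the \textbf{virtual classes} of $E$. Let $\nu(E)$ be their number, or $\infty$ if they form a proper class. If $E\le_BF$, then $\nu(E)\le\nu(F)$. See \cite[Chapter 2]{LZ}.

Let $E_\mcM$ be isomorphism on the expansions of $\mcM$ by countably many new relation symbols of each arity. It is induced by an action of $G$, and every orbit equivalence relation of $G$ Borel reduces to it \cite[Section 2.7]{BK}. A \textbf{virtual expansion} of $\mcM$ is a pin for $E_\mcM$.

Given a virtual expansion, we work in a generic extension $V[\mathbf g]$, where it yields an expansion $\mcM^*$ of $\mcM$. If $\mathbf g'$ is generic over $V[\mathbf g]$, then $\mathbf g'$ yields an isomorphic expansion, and $V[\mathbf g]\cap V[\mathbf g']=V$. This gives the \textbf{invariance principle}:
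\begin{quote}
If a set is obtained from $\mcM^*$ and parameters in $V$ by an absolute construction, and depends only on the isomorphism type of $\mcM^*$, then it belongs to $V$.
\end{quote}

The \emph{type} $\tau(\bar a)$ of a tuple is its canonical Scott formula in $\mcM^*$. Two tuples have the same type iff they are automorphic in $\mcM^*$. The \emph{type structure} is the set of all types, together with the maps that send a type to its subtypes, its atomic diagram and its $G$-orbit. It belongs to $V$. Its cardinality in $V$ is the \textbf{size} of the virtual expansion.

\begin{lemma}\label{lem:virtual}
Let $\lambda$ be an infinite cardinal.
\begin{enumerate}
\item If the Scott sentence of $\mcM$ has a model of size $\lambda$, then $\mcM$ has a virtual expansion of size $\lambda$.
\item If all virtual expansions of $\mcM$ have size at most $\lambda$, then $\nu(E_\mcM)\le2^\lambda$.
\item If $G$ involves $S_\infty$, then $\nu(E_\mcM)=\infty$.
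\end{enumerate}
\end{lemma}

\begin{proof}
For (1), such a model $\mcN$ becomes isomorphic to $\mcM$ after collapsing $\lambda$, so every expansion of $\mcN$ gives a pin. Expand it by a well-ordering, so that distinct tuples have distinct types. For (2), virtual expansions with isomorphic type structures are equivalent, by back-and-forth. For (3), $G$ classifies isomorphism of linear orders, and distinct infinite ordinals give inequivalent pins.
\end{proof}

\subsection{Counting types}

Fix a virtual expansion. If $Y\in V$ is a $G_B$-invariant set of elements or tuples, then $\{\tau(By):y\in Y\}$ can be read off from $\tau(B)$ and the type structure, so it is in $V$. Let $w(Y/B)$ be its cardinality in $V$. This set of types is partitioned in $V$ according to the countably many $G_B$-orbits in $Y$. So an infinite bound that holds for each orbit also holds for $Y$.

\begin{lemma}\label{lem:tournament}
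Let $Y\subseteq M$ and $R\subseteq Y^2$ be $G_B$-invariant sets in $V$, with $xRy$ or $yRx$ for all $x,y\in Y$. Let $\preceq$ be the transitive closure of $R$. Suppose $\lambda$ is infinite and $w(\{x:xRy\}/By)\le\lambda$ for all $y\in Y$. Then each set $\{\tau(Bx):x\preceq y\}$ has size at most $\lambda$ in $V$, and $w(Y/B)\le\lambda^+$.
\end{lemma}

\begin{proof}
Put $pR^*q$ if $p=\tau(Bx)$ and $q=\tau(By)$ for some $xRy$. Then $R^*\in V$. Any two realizations of $q$ are automorphic over $B$, so $q$ has at most $\lambda$ predecessors under $R^*$, and hence under its transitive closure. This proves the first assertion.

If there were more than $\lambda^+$ types, choose a set $Z$ of $\lambda^+$ of them and a type $q$ that is a predecessor of no member of $Z$. Then all members of $Z$ are predecessors of $q$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:bound}
If $\Krk(\mcM)=\rho<\omega_1$, then every virtual expansion of $\mcM$ has size at most $\aleph_\rho$.
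\end{proposition}

\begin{proof}
We show by induction that a $G_B$-orbit $O$ of rank $\xi$ has $w(O/B)\le\aleph_{\xi+1}$. This is clear for $\xi=0$. For $\xi>0$, any $G_C$-invariant set of elements of rank less than $\xi$ over $C$ has $w\le\aleph_\xi$. In case (a) this gives $w(O/B)\le w(O/Bc)\le\aleph_\xi$. In case (b), apply Lemma \ref{lem:tournament} to the relation $\Krk(x,By)<\xi$. Thus every type has at most $\aleph_\rho$ one-point extensions.
\end{proof}

\section{Stepping up Knight's model}

In Knight's model, each point enumerates its predecessors by means of countably many function symbols. We replace these symbols with the elements of a monoid, which is itself built from an earlier model.

\subsection{Knight monoids and their lines}

\begin{definition}
A monoid $S$ is a \textbf{Knight monoid} if:
\begin{enumerate}[(M1)]
\item $st=st'$ implies $t=t'$;
\item for all $s,t$, either $s\in tS$ or $t\in sS$;
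\item there are non-units, and for any non-units $s,t$ there is a unit $g$ with $gs=t$.
\end{enumerate}
A \textbf{line} over $S$ is a nonempty right $S$-set $X$ such that:
\begin{enumerate}[(X1)]
\item the map $s\mapsto xs$ is injective for each $x$;
\item for all $x,y$, either $x\in yS$ or $y\in xS$;
\item each $x$ equals $ys$ for some $y$ and some non-unit $s$.
\end{enumerate}
We write $\bar X$ for $\{xS:x\in X\}$, linearly ordered by inclusion.
\end{definition}

By (M1), $st=1$ implies $ts=1$. So a product with a non-unit factor is a non-unit.

\begin{lemma}\label{lem:unique}
Any two countable lines over a Knight monoid are isomorphic.
\end{lemma}

\begin{proof}
In a line, for every $x$ and $s$ there is $y$ with $ys=x$. This is clear if $s$ is a unit. Otherwise write $x=y_0t$ with $t$ a non-unit, choose $g$ with $gs=t$, and take $y=y_0g$.

Given lines $X$ and $X'$, consider the bijections $xS\to x'S$ sending $xs$ to $x's$. If $y\notin xS$, then $x=ys$ for some $s$. Choose $y'$ with $y's=x'$. Then $yS\to y'S$ extends $xS\to x'S$. By symmetry, these maps form a back-and-forth system.
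\end{proof}

A \emph{cocycle} on a limit ordinal $\mu$ is a family of non-units $s_{\alpha\gamma}$, for $\alpha<\gamma<\mu$, with $s_{\beta\gamma}s_{\alpha\beta}=s_{\alpha\gamma}$. We also put $s_{\alpha\alpha}=1$. Take the direct limit of $\mu$ copies of the right $S$-set $S$ under left multiplication by the $s_{\alpha\gamma}$. It has the form $X=\bigcup_\alpha x_\alpha S$ with $x_\alpha=x_\gamma s_{\alpha\gamma}$. By (M1) and (M2) it is a line, and the sets $x_\alpha S$ are strictly increasing. The powers of one non-unit give a cocycle on $\omega$, so every countable Knight monoid has a countable line.

Recall that $\square_\kappa$ provides clubs $C_\gamma\subseteq\gamma$ of order type at most $\kappa$, for limit $\gamma<\kappa^+$, with $C_\delta=C_\gamma\cap\delta$ whenever $\delta<\gamma$ is a limit point of $C_\gamma$. The principle $\square_{\aleph_0}$ is trivially true.

\begin{lemma}\label{lem:square}
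Assume $\square_\kappa$. If a Knight monoid $S$ has a strictly increasing chain $(j_\xi S)_{\xi\le\kappa}$ of principal right ideals, then it has a cocycle on $\kappa^+$.
\end{lemma}

\begin{proof}
For $\xi<\eta\le\kappa$ write $j_\xi=j_\eta j_{\xi\eta}$. Each $j_{\xi\eta}$ is a non-unit, and $j_{\eta\theta}j_{\xi\eta}=j_{\xi\theta}$ by (M1). Fix a non-unit $s_*$, and a function $u$ that assigns to non-units $s,t$ a unit with $u(s,t)s=t$.

We define $s_{\alpha\gamma}$ by recursion on $\gamma$. At successors, let $s_{\alpha,\gamma+1}=s_*s_{\alpha\gamma}$. For limit $\gamma$, let $(c_\xi)_{\xi<\theta}$ enumerate $C_\gamma$. Define units $g_\xi$ by taking $g_\xi=1$ if $\xi$ is zero or a limit, and
\[g_{\xi+1}=u(s_{c_\xi c_{\xi+1}},\,j_{\xi,\xi+1}g_\xi).\]
We will check that
\begin{equation}\label{eq:chart}
g_\eta s_{c_\xi c_\eta}=j_{\xi\eta}g_\xi\qquad(\xi<\eta<\theta).
\end{equation}
Granting this, put
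\begin{equation}\label{eq:limit}
s_{\alpha\gamma}=j_{\xi\theta}\,g_\xi\,s_{\alpha c_\xi}\qquad\text{for any $\xi$ with }c_\xi\ge\alpha.
\end{equation}
By \eqref{eq:chart} this does not depend on $\xi$. It is a non-unit, and the cocycle identity for $\alpha<\beta<\gamma$ follows by taking $c_\xi\ge\beta$.

We prove \eqref{eq:chart} by induction on $\eta$. The successor step is the definition of $g_{\eta+1}$ combined with the two cocycle identities. If $\eta$ is a limit and $\delta=c_\eta$, then $C_\delta=\{c_\xi:\xi<\eta\}$. So the same units $g_\xi$, $\xi<\eta$, were used at stage $\delta$. There \eqref{eq:limit} gave $s_{c_\xi\delta}=j_{\xi\eta}g_\xi$, which is \eqref{eq:chart} because $g_\eta=1$.
\end{proof}

\subsection{The Knight monoid of a linear order}

Let $T$ be an infinite linear order. Let $\Sigma=(1+T+1)\times\{0,1\}$, ordered lexicographically, with least letter $\bot$ and greatest letter $\top$. Let $\Lambda$ be the set of sequences in $\Sigma^\omega$ that are eventually $\bot$, also ordered lexicographically. An \emph{interval} is a set
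\[[p,q)=\{w\in\Lambda:p\le w<q\}\]
with $p,q\in\Sigma^\omega$ eventually periodic. For example, $u\Lambda=[u\bot^\infty,u\top^\infty)$ for each finite word $u$.

A strictly increasing map from a subset of $\Lambda$ into $\Lambda$ is \emph{piecewise linear}, or PL, if its domain is a finite union of intervals on each of which it is a prefix substitution $uw\mapsto vw$. Intersections of intervals are intervals. A nonempty interval inside $u\Lambda$ can be given endpoints that begin with $u$, so its image under $uw\mapsto vw$ is an interval. Hence inverses and compositions of PL maps are PL.

Let $S(T)$ be the set of PL maps $s:\Lambda\to\Lambda$ whose image is either $\Lambda$ or $\{w:w<y\}$ for some $y\in\Lambda$. It is a monoid under composition, and its units are its surjective elements.

\begin{lemma}\label{lem:monoid}
$S(T)$ is a Knight monoid of size $|T|$, and $T+1$ embeds in its chain of principal right ideals.
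\end{lemma}

\begin{proof}
Each element is described by finitely many letters, so $|S(T)|\le|T|$. The elements are injective, which gives (M1). If $s[\Lambda]\subseteq t[\Lambda]$, then $t^{-1}s\in S(T)$. This gives (M2), and shows that principal right ideals are ordered in the same way as images.

The rest uses two maps, which are instances of Lindenbaum's Schr\"oder--Bernstein argument for linear orders. For a nonempty word $u$, split $\Lambda$ into $\Lambda^-=[\bot^\infty,u^\infty)$ and $\Lambda^+=[u^\infty,\top^\infty)$. Note that $u\Lambda^\pm=\Lambda^\pm\cap u\Lambda$. Define
\[f_u(w)=\begin{cases}uw&w\in\Lambda^-\\ w&w\in\Lambda^+\end{cases}
\qquad\text{and}\qquad
j_u(w)=\begin{cases}w&w\in\Lambda^-\\ uw&w\in\Lambda^+.\end{cases}\]
Both are PL. The image of $f_u$ is $[u\bot^\infty,\top^\infty)$, and the image of $j_u$ is $[\bot^\infty,u\top^\infty)$.

If $u$ is the one-letter word $(t,0)$ with $t\in T$, then $j_u$ has image $\{w:w<(t,1)\bot^\infty\}$. So it is a non-unit of $S(T)$. These maps and the identity give a chain of type $T+1$.

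Finally, let $s,s'$ be non-units, with images $\{w:w<u\bot^\infty\}$ and $\{w:w<v\bot^\infty\}$. Then $g=s's^{-1}\cup f_vf_u^{-1}$ is a unit and $gs=s'$. This is (M3).
\end{proof}

The construction of $S(T)$ is absolute and commutes with isomorphisms of $T$. Moreover, for each $s\in S(T)$ there is a finite subset of $T$ whose pointwise stabilizer fixes $s$.

\subsection{Towers}

\begin{definition}
For $\alpha<\omega_1$, an \textbf{$\alpha$-tower} is a sequence $(X_\beta)_{\beta<\alpha}$ in which $X_\beta$ is a line over $S_\beta=S(T_\beta)$, where $T_\beta$ is the ordered sum $\omega+\sum_{\gamma<\beta}\bar X_\gamma$.
\end{definition}

We regard a tower as a many-sorted structure in a countable language. Its sorts are $\omega$, with all elements named, and $\Sigma(T_\beta)$, $\Lambda(T_\beta)$, $S_\beta$, $X_\beta$, $\bar X_\beta$ for $\beta<\alpha$. It carries the orders, the maps forming letters from points of $T_\beta$, the coordinate maps of $\Lambda(T_\beta)$, the actions of $S_\beta$ on $\Lambda(T_\beta)$ and $X_\beta$, and the maps $x\mapsto xS_\beta$.

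Countable $\alpha$-towers exist. Fix one, call it $\mcK_\alpha$, and let $G_\alpha=\Aut(\mcK_\alpha)$. For $\beta\le\alpha$, write $K_\beta$ for the universe of its initial $\beta$-tower.

\begin{lemma}\label{lem:tower}
Any isomorphism between the initial $\beta$-towers of two countable $\alpha$-towers extends to an isomorphism of the $\alpha$-towers. Consequently $G_\alpha$ involves $G_\beta$ for $\beta<\alpha$, and every $\alpha$-tower satisfies the Scott sentence of $\mcK_\alpha$.
\end{lemma}

\begin{proof}
An isomorphism of $\gamma$-towers induces isomorphisms of the orders $T_\gamma$ and of the monoids $S_\gamma$. It then extends to the lines by Lemma \ref{lem:unique}. At limits, take unions. So restriction maps $G_\alpha$ continuously onto a copy of $G_\beta$. An arbitrary $\alpha$-tower becomes countable in a collapse extension, where it is isomorphic to $\mcK_\alpha$.
\end{proof}

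\begin{proposition}\label{prop:large}
If $\square_{\aleph_\beta}$ holds for all $\beta<\alpha$, then there is an $\alpha$-tower whose initial $\beta$-tower has size $\aleph_\beta$ for every $\beta\le\alpha$.
\end{proposition}

\begin{proof}
We also arrange that $\omega_\beta$ embeds in $T_\beta$. Given the $\beta$-tower, Lemmas \ref{lem:monoid} and \ref{lem:square} give a line $X_\beta$ of size $\aleph_{\beta+1}$ such that $\omega_{\beta+1}$ embeds in $\bar X_\beta$. At a limit $\beta$, the order $T_\beta$ contains $\sum_{\gamma<\beta}\omega_{\gamma+1}$, which has type $\omega_\beta$.
\end{proof}

\begin{proposition}\label{prop:small}
Every virtual expansion of $\mcK_\alpha$ has size at most $\aleph_\alpha$.
\end{proposition}

\begin{proof}
Write $G=G_\alpha$. We show by induction on $\beta\le\alpha$ that $w(K_\beta^{<\omega}/B)\le\aleph_\beta$ for all $B$. The zero and limit cases are immediate.

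Assume the bound for $\beta<\alpha$. For $x\in X_\beta$, let $Y_x$ be the set of tuples $\bar a$ that are fixed by $G_{x\bar k}$ for some tuple $\bar k$ from $K_\beta$. For such $\bar a$, the type $\tau(Bx\bar a)$ is determined by $\tau(Bx\bar k)$ and the $G$-orbit of $x\bar k\bar a$. Hence $w(Y_x/Bx)\le\aleph_\beta$.

Each element of $S_\beta$ is fixed by the stabilizer of finitely many points of $T_\beta\subseteq K_\beta$. So $xS_\beta\subseteq Y_x$, and by (X2) every tuple from $K_{\beta+1}$ lies in some $Y_x$. Lemma \ref{lem:tournament}, applied to the relation $x\in yS_\beta$, gives $w(X_\beta/B)\le\aleph_{\beta+1}$. Therefore $w(K_{\beta+1}^{<\omega}/B)\le\aleph_{\beta+1}\cdot\aleph_\beta=\aleph_{\beta+1}$.
\end{proof}

\section{A hierarchy of classification strength}

Call a binary relation $\epsilon$ on an $\alpha$-tower \emph{extensional} if, for each $\beta<\alpha$, distinct points of $X_\beta$ have distinct sets of $\epsilon$-predecessors in the initial $\beta$-tower. An automorphism that preserves such a relation is the identity on each level, by induction on $\beta$.

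Let $F_\alpha$ be isomorphism on the expansions $(\mcK_\alpha,\epsilon,Z)$ with $\epsilon$ extensional and $Z$ unary. These expansions form a $G_\delta$ set on which $G_\alpha$ acts continuously and freely. So $F_\alpha$ is Borel, by the Lusin--Souslin theorem.

\begin{proof}[Proof of Theorem \ref{thm:hierarchy}]
Clauses (1) and (4) follow from Propositions \ref{prop:large} and \ref{prop:small}, together with Lemmas \ref{lem:virtual} and \ref{lem:tower}. The first half of (2) is in Lemma \ref{lem:tower}.

Now let $\beta<\alpha$, and let $\mcM$ be either $\mcK_\beta$ or a structure with $\Krk(\mcM)=\beta$. Suppose that $F_\alpha\le_BE_\mcM$. Choose a real $x$ coding $\alpha$, both structures and the reduction. Being a reduction is a $\Pi^1_2$ property, so the map is still a reduction in $L[x]$. We work in that model, where GCH and all $\square_\kappa$ hold by the relativized theorems of G\"odel and Jensen \cite{Jen}.

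By Proposition \ref{prop:bound} or \ref{prop:small}, and Lemma \ref{lem:virtual}(2),
\[\nu(F_\alpha)\le\nu(E_\mcM)\le2^{\aleph_\beta}\le\aleph_\alpha.\]
On the other hand, let $\mcN$ be the tower from Proposition \ref{prop:large}. It carries an extensional relation $\epsilon$, since $\aleph_{\gamma+1}\le2^{\aleph_\gamma}$ for each $\gamma$. The structure $(\mcN,\epsilon)$ is rigid in every generic extension. So the expansions $(\mcN,\epsilon,Z)$ give $2^{\aleph_\alpha}$ inequivalent pins for $F_\alpha$, a contradiction.

This proves (2) and the first sentence of (3). A group that involves $S_\infty$ is stronger than every non-Archimedean group, so the second sentence follows from Fact \ref{fact:rank}.
\end{proof}

\section{Reflection and involving $S_\infty$}

Let $\Omega$ be the set of ordinals below $\omega_2$ of cofinality $\omega_1$. Given an increasing sequence $\vec\zeta=(\zeta_k)_{k<\omega}$ in $\omega_2$, put $I_k=[\zeta_k,\zeta_{k+1})$. For infinite $z\subseteq\omega$, a set $A$ \textbf{follows} $(\vec\zeta,z)$ if $A$ meets $I_k$ for infinitely many $k$, and all but finitely many of those $k$ lie in $z$.

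\begin{definition}
A \textbf{ranked system} consists of a bounded function $r:\Omega\to\omega_1$ and cofinal sets $A_\gamma\subseteq\gamma$, for $\gamma\in\Omega$, such that:
\begin{enumerate}[(R1)]
\item if $\beta<\gamma$ are in $\Omega$ and $A_\gamma\cap\beta$ is cofinal in $\beta$, then $r(\beta)<r(\gamma)$;
\item for every $\vec\zeta$ there is an infinite $z$ such that no $A_\gamma$ follows $(\vec\zeta,z)$.
\end{enumerate}
\end{definition}

Clause (R1) forces the sets $A_\gamma$ to have gaps, while (R2) limits how the gaps can be placed. We first show in ZFC that a counterexample to Theorem \ref{thm:gap} yields a ranked system. We then show that the hypotheses of that theorem exclude ranked systems.

\subsection{Deriving a ranked system from a virtual expansion}

\begin{proposition}\label{prop:system}
If $\Krk(\mcM)<\omega_1$ and $\mcM$ has a virtual expansion of size at least $\aleph_2$, then there is a ranked system. If $\mcM=\mcK_2$, there is one in which $r$ is constant.
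\end{proposition}

\begin{proof}
We work in $V[\mathbf g]$, but all cardinals and cofinalities are those of $V$.

Some $G_B$-orbit $X$ has $w(X/B)\ge\aleph_2$. Choose $B$ and $X$ so that the rank of $X$ over $B$ is least possible. By minimality, this rank is nonzero and case (a) fails. So case (b) holds, and Lemma \ref{lem:tournament} applies with $\lambda=\aleph_1$. By naming $B$ and passing to a condition that decides $\tau(B)$, we may assume that $B$ is empty. We then have the following situation:
\begin{quote}
$(*)$ $\preceq$ is a $G$-invariant linear preorder on a $G$-invariant set $X$. There are $\aleph_2$ types of elements of $X$, but at most $\aleph_1$ below any given element.
\end{quote}

Enumerate these types in $V$ in order type $\omega_2$. Send $y\in X$ to the supremum of the indices of the types $\tau(x)$ with $x\preceq y$. The range of this map is in $V$ and is unbounded in $\omega_2$. Collapsing the range gives a monotone surjection $h:X\to\omega_2$, where $h(y)$ is computed in $V$ from $\tau(y)$.

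A \emph{cut} is a $\preceq$-downward closed subset of $X$. The cuts are linearly ordered by inclusion. The \emph{position} $\pi(c)$ of a cut is the least $\eta$ with $h^{-1}(\eta)\not\subseteq c$, and $\pi(X)=\omega_2$. Thus $c$ contains all $x$ with $h(x)<\pi(c)$ and no $x$ with $h(x)>\pi(c)$. The map $\pi$ is monotone, it sends intersections to minima, and $\pi(\{x:x\prec y\})=h(y)$.

Expand $\mcM$ by predicates for $X$, for $\preceq$, for all $G$-orbits of tuples, and for the relations $\Krk(x,\bar y)<\xi$ with $\xi\le\Krk(\mcM)$. This is a $G$-invariant expansion in a countable language, and it lies in $V$. A \emph{family over $C$} is a map $f$ from a subset of $M$ to the cuts, such that its domain and the relation $x\in f(y)$ are first-order definable over $C$ in this expansion. \emph{The set of all families is a countable set in $V$.} Let $\|f\|$ be the set of positions of values of $f$. By the invariance principle, $\|f\|$ is given by a function in $V$ of $\tau(C)$ and the defining formulas.

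For $\gamma\in\Omega$, let $r(\gamma)$ be the least rank over $C$ of a $G_C$-orbit that is the domain of a family $f$ over $C$ with $\|f\|\cap\gamma$ cofinal in $\gamma$, where $C$ may vary. Such an orbit exists: restrict $y\mapsto\{x:x\prec y\}$ to a suitable orbit in $X$. The function $r$ lies in $V$ and is bounded by $\Krk(\mcM)$. Since $\gamma$ has uncountable cofinality, we have:
\begin{quote}
$(\dagger)$ If $f$ is a family over $C$, and every element of its domain has rank less than $r(\gamma)$ over $C$, then $\|f\|\cap\gamma$ is bounded in $\gamma$.
\end{quote}

Fix $\gamma\in\Omega$, and let $f$, with domain $O$, be a family over $C$ that witnesses $r(\gamma)=\xi$. Then $\xi>0$, and $(\dagger)$ excludes case (a). For $y\in O$, put
\[N_y=\{x\in O:\Krk(x,Cy)<\xi\}.\]
By case (b), any $x,y\in O$ satisfy $x\in N_y$ or $y\in N_x$. Define
\[m(y)=\bigcup\{f(x):x\in N_y,\ \pi(f(x))<\gamma\},\qquad A_\gamma=\{\pi(m(y)):y\in O\}.\]
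By $(\dagger)$ applied to $f\restriction N_y$, we have $A_\gamma\subseteq\gamma$. Since $y\in N_y$, the set $A_\gamma$ is cofinal in $\gamma$. The collection of all pairs $(\gamma,A_\gamma)$ that arise in this way is in $V$, so we may choose the sequence $(A_\gamma)_{\gamma\in\Omega}$ in $V$.

The map $m$ refers to $\gamma$, so it need not be a family. The next claim shows that its bounded parts are families.

\begin{claim}\label{claim:local}
For each $\delta<\gamma$ there is a family $f'$ over some $C'$ such that $A_\gamma\cap\delta=\|f'\|\cap\delta$, and every element of the domain of $f'$ has rank less than $r(\gamma)$ over $C'$.
\end{claim}

\begin{proof}
Choose $u\in O$ with $\delta\le\pi(f(u))<\gamma$. For $y\in N_u$, let
\[n(y)=\bigcap\{f(x):x\in N_y,\ f(x)\supseteq f(u)\},\]
where the empty intersection is $X$. This is a family over $Cu$. By $(\dagger)$, there is $v\in X$ such that $h(v)<\gamma$ and $h(v)$ exceeds every element of $\|n\|\cap\gamma$. Hence the set
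\[P=\{y\in N_u:\pi(n(y))\ge\gamma\}=\{y\in N_u:v\in n(y)\}\]
is definable over $Cuv$.

If $y\in P$, then no $x\in N_y$ has both $f(x)\supseteq f(u)$ and $\pi(f(x))<\gamma$. So
\[m(y)=\bigcup\{f(x):x\in N_y,\ f(x)\subsetneq f(u)\}.\]
Thus $f'=m\restriction P$ is a family over $C'=Cuv$, and the elements of $P\subseteq N_u$ have rank less than $\xi$ over $C'$.

If $y\in O\setminus P$, then either $y\notin N_u$, in which case $u\in N_y$, or else $\pi(n(y))<\gamma$. In both cases $m(y)\supseteq f(u)$, so $\pi(m(y))\ge\delta$.
\end{proof}

Clause (R1) follows. If $r(\beta)\ge r(\gamma)$, apply Claim \ref{claim:local} with $\delta=\beta$, and then $(\dagger)$ at $\beta$.

\begin{claim}
Clause (R2) holds.
\end{claim}

\begin{proof}
Suppose it fails for $\vec\zeta\in V$, and let $\delta=\sup_k\zeta_k$. If $A_\gamma$ follows $(\vec\zeta,z)$, then $\gamma>\delta$. So by Claim \ref{claim:local}, for every infinite $z\in V$ there is a family $f$ such that $\|f\|$ follows $(\vec\zeta,z)$.

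Let $f_0$ and $f_1$ be such families for the even and the odd numbers. We use them to produce a sequence of cuts in $V$ whose positions converge to $\delta$. Let $c_0$ be a value of $f_0$ whose position is below $\delta$ and beyond the finitely many exceptional intervals of $f_0$ and $f_1$. Given $c_n$, let $i$ be the parity of $n+1$, and let $c_{n+1}$ be the intersection of all values of $f_i$ that contain $c_n$.

Inductively, $\pi(c_n)\in I_{k(n)}$ for some $k(n)$ of the same parity as $n$, and $\pi(c_{n+1})$ is the least element of $\|f_i\|$ above $\pi(c_n)$. So $k(n)$ is strictly increasing. The sequence $(c_n)$ is in $V$ because $f_0,f_1,c_0$ are. The sequence $(k(n))$ is in $V$ because $\|f_0\|$ and $\|f_1\|$ are.

For a family $f$, put
\[p(f)=\{n:c_n\subseteq f(y)\subsetneq c_{n+1}\text{ for some }y\}.\]
These sets form a countable collection in $V$. By diagonalizing in $V$, choose an infinite $z$ such that each infinite $p(f)$ contains infinitely many $n$ with $z\cap[k(n),k(n+1)]=\emptyset$.

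Take $f$ such that $\|f\|$ follows $(\vec\zeta,z)$. Then $\|f\|\cap\delta$ is cofinal in $\delta$, so $p(f)$ is infinite. For each $n\in p(f)$, the set $\|f\|$ meets $I_k$ for some $k\in[k(n),k(n+1)]$. So it meets $I_k$ for infinitely many $k\notin z$, a contradiction.
\end{proof}

Finally, suppose $\mcM=\mcK_2$. By the proof of Proposition \ref{prop:small}, $(*)$ holds for $X=X_1$ with $x\preceq y$ iff $x\in yS_1$, and we use this choice. The monoid $S_0$ is fixed pointwise by $G$. So by (X2), elements of $X_0$ have rank at most $1$.

Given $\gamma\in\Omega$, take $y$ with $h(y)\ge\gamma$. Each $x\preceq y$ is fixed by $G_{yt}$ for some $t\in X_0$, and then the $G_y$-orbit of $(t,x)$ is the graph of a function $\varphi$. The maps $t'\mapsto\{x':x'\prec\varphi(t')\}$ are countably many families over $y$, and their positions cover $\gamma$. One of them is cofinal in $\gamma$, so $r(\gamma)=1$.
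\end{proof}

\subsection{Stationary reflection}

\begin{proposition}\label{prop:rp}
If $\RP$ holds, then there is no ranked system.
\end{proposition}

\begin{proof}
Suppose there is one. Let $\Xi$ be the countable set of $\xi$ for which $r^{-1}(\xi)$ is stationary, and fix a club $D\subseteq\omega_2$ with $r[D\cap\Omega]\subseteq\Xi$. Choose a nondecreasing sequence $(\xi_n)$ cofinal in $\Xi$, and put $\Omega_n=r^{-1}(\xi_n)$.

Let $\mathcal Z$ be the set of countable $x\subseteq\omega_2$ such that, for some $\gamma\in D\cap\Omega$, we have $x\subseteq\gamma$ and $x$ is closed under the maps
\[\beta\mapsto\min(A_\gamma\setminus\beta)\qquad\text{and}\qquad\beta\mapsto\sup(A_\gamma\cap\beta).\]
Then $\mathcal Z$ contains a club of $[\omega_2]^{\aleph_0}$. Otherwise the set of $x\notin\mathcal Z$ with $\sup x\in D$ would be stationary, and would reflect at some $\gamma\in\Omega$. Such a $\gamma$ is a limit of $D$, so $\mathcal Z$ contains a club of $[\gamma]^{\aleph_0}$, which is a contradiction. Hence there is $\Phi:[\omega_2]^{<\omega}\to\omega_2$ such that every countably infinite set closed under $\Phi$ belongs to $\mathcal Z$ \cite[Theorem 8.28]{Jech}.

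Consider the following version of the game from \cite{Vel}, in which all moves are ordinals below $\omega_2$. Player II begins with $\eta_0$. In round $n$, Player I plays $\alpha_n$, and II answers with $\beta_n\in\Omega_n$ and $\eta_{n+1}$ such that $\max(\alpha_n,\eta_n)<\beta_n<\eta_{n+1}$. Player II wins if the $\Phi$-closure $x$ of $\{\beta_n:n<\omega\}$ misses every interval $[\eta_n,\beta_n)$. A loss for II is witnessed at a finite stage, so the game is determined.

Player I has no winning strategy. Given a strategy for I, choose an increasing sequence of ordinals $\beta_n\in\Omega_n$ that are closed under it. Form $x$, and put $\eta_n=\sup(x\cap\beta_n)+1$. Then $\eta_n<\beta_n$ since $x$ is countable. These moves are legal and defeat the strategy.

So II has a winning strategy. Choose an increasing sequence $\vec\zeta$ of ordinals above $\eta_0$ that are closed under this strategy and under $\Phi$. Let $\delta=\sup_k\zeta_k$. Given an infinite set $z=\{k_0<k_1<\cdots\}$, let I play $\alpha_n=\zeta_{k_n}$. Then $[\beta_n,\eta_{n+1})\subseteq I_{k_n}$, and the resulting set $x\subseteq\delta$ is in $\mathcal Z$, as witnessed by some $\gamma$.

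Since $\min(A_\gamma\setminus\beta_n)\in x$, the set $A_\gamma\cap\delta$ is cofinal in $\delta$. For all large $n$ we have $r(\beta_n)=\xi_n\ge r(\gamma)$, so (R1) gives $\sup(A_\gamma\cap\beta_n)<\beta_n$. This supremum belongs to $x$, so it is less than $\eta_n$. Thus a final segment of $A_\gamma\cap\delta$ is contained in $\bigcup_n[\beta_n,\eta_{n+1})$, and $A_\gamma$ follows $(\vec\zeta,z)$. As $z$ was arbitrary, this contradicts (R2).
\end{proof}

\subsection{The Levy collapse}

\begin{proposition}\label{prop:levy}
Let $H$ be generic for $\Col(\omega_1,{<}\kappa)$. If $\kappa$ is Mahlo, then $V[H]$ has no ranked system in which $r$ is constant. If $\kappa$ is $\omega_1$-Mahlo, then $V[H]$ has no ranked system at all.
\end{proposition}

\begin{proof}
Fix a name for a ranked system in $V[H]$, chosen so that each $\dot A_\gamma$ is forced to be cofinal in $\gamma$. The forcing is countably closed, so every pair $(\vec\zeta,z)$ lies in $V$. Assign to each pair a maximal antichain deciding whether some member of the system follows it. By the $\kappa$-cc, these antichains belong to $V_\kappa$.

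Let $D$ be the club of $\gamma<\kappa$ such that $V_\gamma\prec V_\kappa$, with this assignment as a predicate. If $\gamma\in D$ is inaccessible, then $D\cap\gamma$ is club in $\gamma$, and $H\restriction\gamma$ meets the antichain of every pair below $\gamma$. Also, $\gamma\in\Omega$ in $V[H]$.

\begin{claim}
If $\gamma\in D$ is inaccessible, then there is a club $D_\gamma\subseteq\gamma$ in $V$ such that $A_\gamma\cap\beta$ is cofinal in $\beta$ for all $\beta\in D_\gamma$.
\end{claim}

\begin{proof}
Work in $V[H\restriction\gamma]$, where $\gamma$ is regular and the remaining forcing is countably closed. Call $\eta<\gamma$ a \emph{gap point} of a condition $q$ if, for every $\zeta\in(\eta,\gamma)$, some extension of $q$ forces $\dot A_\gamma\cap[\eta,\zeta)=\emptyset$.

If $q$ has no gap point, then for each $\eta$ there is $\zeta(\eta)<\gamma$ such that $q$ forces $\dot A_\gamma$ to meet $[\eta,\zeta(\eta))$. So $q$ forces $\dot A_\gamma$ to be cofinal in every closure point of $\eta\mapsto\zeta(\eta)$. By the $\gamma$-cc, these closure points include a club from $V$. It therefore suffices to show that the conditions with no gap point are dense.

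Suppose instead that every $q\le p$ has a gap point $\eta(q)$. For $\zeta>\eta(q)$, choose $q^\zeta\le q$ that forces $\dot A_\gamma\cap[\eta(q),\zeta)=\emptyset$ and forces a particular ordinal $\theta(q,\zeta)\ge\zeta$ into $\dot A_\gamma$. Start with $Q_0=\{p\}$ and $\zeta_0>\eta(p)$. Put $Q_{k+1}=Q_k\cup\{q^{\zeta_k}:q\in Q_k\}$, and choose $\zeta_{k+1}<\gamma$ above $\theta(q,\zeta_k)$ and $\eta(q^{\zeta_k})$ for all $q$ in the finite set $Q_k$.

Given $z=\{k_0<k_1<\cdots\}$, let $q_0=p$ and $q_{n+1}=q_n^{\zeta_{k_n}}$. For $n>0$, the condition $q_{n+1}$ forces that $\dot A_\gamma$ meets $I_{k_n}$ and misses $I_k$ for $k_{n-1}<k<k_n$. So a lower bound of the $q_n$ forces that $\dot A_\gamma$ follows $(\vec\zeta,z)$. Whether some member of the system follows this pair was already decided by $H\restriction\gamma$. Hence every pair $(\vec\zeta,z)$ is followed in $V[H]$, contradicting (R2).
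\end{proof}

By (R1), we have $r(\beta)<r(\gamma)$ for all $\beta\in D_\gamma\cap\Omega$, and this set is nonempty. If $\kappa$ is Mahlo, then $D$ contains an inaccessible, so $r$ is not constant.

Moreover, $r(\gamma)\ge\xi$ whenever $\gamma\in D$ is $\xi$-Mahlo. This follows by induction on $\xi$, since $D_\gamma\cap D$ contains an $\eta$-Mahlo cardinal for each $\eta<\xi$. If $\kappa$ is $\omega_1$-Mahlo, then $r$ is unbounded in $\omega_1$, a contradiction.
\end{proof}

We can now assemble the remaining results.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Lemma \ref{lem:virtual} gives (1)$\Rightarrow$(3)$\Rightarrow$(2). Suppose that (2) holds and (1) fails. By Fact \ref{fact:rank} and Proposition \ref{prop:system}, there is a ranked system. This contradicts Proposition \ref{prop:rp} or \ref{prop:levy}. The last sentence of the theorem follows from Lemma \ref{lem:virtual}(1).
\end{proof}

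\begin{proof}[Proof of Corollary \ref{cor:ind}]
In $L$, the structure $\mcK_2$ is an example, by Theorem \ref{thm:hierarchy}. Collapsing an $\omega_1$-Mahlo cardinal over $L$ gives a model of GCH with no example, by Theorem \ref{thm:gap}.

After collapsing a Mahlo cardinal, the Scott sentence of $\mcK_2$ has no model of size $\aleph_2$, by Lemma \ref{lem:virtual}(1) and Propositions \ref{prop:system} and \ref{prop:levy}. Conversely, if it has no such model, then $\square_{\aleph_1}$ fails. By Jensen's theorem \cite{Jen}, $\omega_2$ is then Mahlo in $L$.
\end{proof}

The consistency strength of the conclusion of Theorem \ref{thm:gap} thus lies between a Mahlo cardinal and an $\omega_1$-Mahlo cardinal. We do not know its exact value.

\end{document}
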